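\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bC}{\mathbb{C}} \newcommand{\bF}{\mathbb{F}} \newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}} \newcommand{\bT}{\mathbb{T}} \newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\THH}{\mathrm{THH}} \newcommand{\TC}{\mathrm{TC}} \newcommand{\TP}{\mathrm{TP}}
\newcommand{\gr}{\operatorname{gr}} \newcommand{\new}{\operatorname{new}}
\newcommand{\fib}{\operatorname{fib}} \newcommand{\can}{\mathrm{can}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{On the $K$-theory of a polynomial ring modulo a power of the maximal ideal}
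\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the relative algebraic $K$-groups of the commutative ring $k[x_1,\ldots,x_n]/(x_1,\ldots,x_n)^a$ in terms of Witt vectors, in all degrees, for all $n$ and $a$, and for every perfect field $k$ of positive characteristic. We also determine the rational $K$-groups for $k=\bZ$.
\end{abstract}

\maketitle

\section{Introduction}
Let $A=k[x_1,\ldots,x_n]/m^a$, where the variables commute, $m=(x_1,\ldots,x_n)$ and $a\ge2$. For $k$ a perfect field these rings are the infinitesimal neighbourhoods of closed points on smooth varieties. We have $K_*(A)=K_*(k)\oplus K_*(A,m)$, and the problem is to find the second summand.

For $k$ perfect of characteristic $p>0$ the answer is known in two cases. Hesselholt and Madsen \cite{HM} settled $n=1$; see \cite{Sp,Su,Ri} for later proofs and extensions. Lindenstrauss and McCarthy \cite{LM} settled $a=2$. In degree $2$ one can also use generators and relations, as in \cite{KS}.

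Other calculations in several variables concern different rings. Angeltveit, Gerhardt, Hill and Lindenstrauss \cite{AGHL} studied $k[x_1,\ldots,x_n]/(x_1^{a_1},\ldots,x_n^{a_n})$, whose cyclic bar construction is a smash product of one-variable pieces. Angeltveit \cite{An}, whose paper is our starting point, computed the $K$-theory of the analogue of $A$ in non-commuting variables. There the cyclic bar construction splits into pieces generated by a single simplex. Neither simplification is available for $A$. To our knowledge $K_*(A,m)$ has not been computed for any $n\ge2$ and $a\ge3$.

In this paper we compute it for all $n$, $a$ and $p$. The answer has two parts, and each needs a definition. For $s\in\bN^n=\{0,1,\ldots\}^n$ let $|s|=\sum s_i$ and let $r(s)$ be the number of non-zero entries. We write $y^+=\max(y,0)$, $W=W(k)$ and $W_h(k)=W/p^h$.

\begin{defn}\label{d:mult}
Let $\kappa(x)=\prod_i(1-x_i)\cdot\sum_{|s|\ge a}x^s$, which is a polynomial. For $j\ge1$ and $|s|\ge aj$ put $c=|s|-aj$ and $d=c+2j$. Let $\omega(s,j)$ be $(-1)^c$ times the coefficient of $x^s$ in
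\[
 \frac1j\sum_{e\mid j}\phi(e)\,\kappa(x_1^e,\ldots,x_n^e)^{j/e},
\]
where $\phi$ is Euler's function. Let $\gamma$ be the largest power of $p$ dividing $s$ and $j$, and put
\[
 \nu(s,j)=\omega(s,j)-\sum_{c/\gamma\le l\le c}\binom{r(s)-1}{l}.
\]
Finally, let $\mu(s,j)=\nu(s,j)-\nu(s/p,j/p)$ if $\gamma>1$ and $d/p\equiv d \pmod 2$, and let $\mu(s,j)=\nu(s,j)$ otherwise.
\end{defn}

The number $\omega(s,j)$ counts cyclic words of length $j$ in the minimal syzygies of $m^a$, with the Koszul sign rule; see Section \ref{s:integers}.

For a non-decreasing function $\delta:\{0,\ldots,N\}\to\bZ$ and $i\in\bZ$ put
\[
 \alpha_i(\delta)=\sum_{v=0}^N\big(i-\fl{\delta(v)/2}\big)^+,\qquad
 G_i(\delta)=p^{\alpha_i(\delta)}W/p^{\alpha_i(\delta-1)}W.
\]
Then $G_i(\delta)\cong W_h(k)$, where $h$ is the number of $v$ for which $\delta(v)$ is even and at most $2i$. If $\delta\le\delta'$, the identity of $W$ induces a map $G_i(\delta)\to G_i(\delta')$.

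\begin{defn}\label{d:string}
Fix integers $w>l\ge0$ and $N\ge0$. A \emph{slope} is a number $\xi\in p^{-N}\bZ$ with $0\le\xi\le w/a$. Let $b(\xi)$ be the least $v\ge0$ with $p^v\xi\in\bZ$. Call $\xi$ \emph{critical} if $p^{b(\xi)}(w-a\xi)\le l$. Let $\xi_1<\dots<\xi_R$ be the critical slopes, and put $\epsilon_u(v)=p^v(w-a\xi_u)-l$. Define functions on $\{0,\ldots,N\}$ by $E_u(v)=Y_u(v)=2\fl{p^v\xi_u}$ for $v<b(\xi_u)$, and
\[
 E_u(v)=2p^v\xi_u-2+(\epsilon_u(v)+1)^+,\qquad Y_u(v)=2p^v\xi_u+\epsilon_u(v)^+
\]
for $v\ge b(\xi_u)$. Put $E_{R+1}(v)=2\fl{p^vw/a}$. These functions are non-decreasing, and $E_u,E_{u+1}\le Y_u$ by Lemma \ref{l:ineq}. Define $\Gamma_*=\Gamma_*(w,l,N)$ by the exact sequences
\[
 0\to\Gamma_{2i+1}\to\bigoplus_{u=1}^{R+1}G_i(E_u)\xrightarrow{\ \partial\ }\bigoplus_{u=1}^{R}G_i(Y_u)\to\Gamma_{2i}\to0,
 \qquad \partial(z)_u=z_u-z_{u+1}.
\]
\end{defn}

\begin{lettertheorem}\label{t:main}
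Let $k$ be a perfect field of characteristic $p>0$ and $A=k[x_1,\ldots,x_n]/m^a$. For every $q\ge1$,
\[
 K_q(A,m)\cong\bigoplus_{(s,j)}W_{h(d,q)}(k)^{\mu(s,j)}\ \oplus
 \bigoplus_{\substack{p\nmid s\\ |s|\le aq}}\ \bigoplus_{l=0}^{r(s)-1}\Gamma_{q-l}(|s|,l,N_s)^{\binom{r(s)-1}{l}}.
\]
The first sum is over the pairs in Definition \ref{d:mult} with $d\le q$ and $d\equiv q\pmod2$, and $h(d,q)$ is the number of $v\ge0$ with $p^vd\le q$ and $p^vd\equiv q\pmod 2$. In the second sum $N_s=\fl{\log_p(aq/|s|)}$.
\end{lettertheorem}

The integer $\mu(s,j)$ can be negative, and then the corresponding summands are to be moved to the left-hand side. The isomorphism is one of $W$-modules of finite length, so it still determines $K_q(A,m)$. The map $\partial$ is a bidiagonal matrix of signed powers of $p$ with at most $n(N_s+1)$ rows. In low degrees it can be eliminated.

\begin{cor}\label{c:low}
For $1\le q\le2p$,
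\[
 K_q(A,m)\cong k^e\oplus\bigoplus_{p\nmid s}\ \bigoplus_{\substack{l,i\ge0\\ l+2i+1=q}}W_{h}(k)^{\binom{r(s)-1}{l}}.
\]
Here $h$ is the number of $v\ge0$ such that $p^v|s|-l$ is less than $a(i+1)$ and not divisible by $a$. The exponent $e$ is the sum of $\omega(s,j)-\binom{r(s)-1}{c}$ over the pairs $(s,j)$ in Theorem \ref{t:main}.
\end{cor}

In higher degrees $\partial$ need not be surjective. For $a=p=3$, $s=(3,1)$, $l=1$ and $i=4$ it reduces to $p^4W/p^6W\to p^3W/p^5W$, which contributes $k$ to the formulas for both $K_9$ and $K_{10}$.

For $n=1$ we have $\kappa=x^a$, so all $\mu(s,j)$ vanish. Only $l=0$ occurs, and only $w/a$ can be critical. Hence $K_{2i}(A,m)=0$ and $K_{2i+1}(A,m)=\bigoplus_{p\nmid w}W_h(k)$, where $h$ counts the $v$ with $p^vw<a(i+1)$ and $a\nmid p^vw$. This is the $p$-typical form of the theorem of Hesselholt and Madsen.

\subsection*{Proof strategy}
By the cyclotomic trace, we have to understand the weight $s$ part $B[s]$ of a cyclic bar construction, together with the maps $B[s]\to B[ps]$. The space $B[s]$ is a compactified space of coloured points on the circle, no $a$ of which coincide. The corresponding spaces on the line were related to resolutions over $A$ by Peeva, Reiner and Welker \cite{PRW}.

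We resolve $B[s]$ by putting masses on the forbidden points, in the manner of Vassiliev \cite{Va}. The resolution embeds in a space which, by a theorem of Carath\'eodory, is built from a torus and representation spheres. This step plays the part of the cyclic polytopes in \cite{HM,An}. The main point is that the linear resolution of $m^a$ makes the embedding behave like the inclusion of a skeleton, simultaneously on all strata and all fixed point sets. Skeleta are unique up to splitting off top cells, as in Bondarko's theory of weight structures \cite{Bo}. So we construct one small skeleton by hand, which gives the groups $\Gamma_*$, and count the remaining cells with Euler characteristics, which gives the numbers $\mu(s,j)$.

\subsection*{Organization}
Section \ref{s:towers} sets up the algebra and proves the uniqueness of skeleta. Section \ref{s:config} contains the geometry, and Section \ref{s:bar} uses it to decompose the cyclic bar construction. Theorem \ref{t:main} and Corollary \ref{c:low} are proved in Section \ref{s:TC}. Section \ref{s:integers} gives a closed formula for the rational $K$-groups over $\bZ$.

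\section{Towers and skeleta}\label{s:towers}
Fix a prime $p$ and integers $w\ge1$ and $N\ge0$. Let $\Lambda=\bZ_p[t]$ with $t$ in homological degree $-2$, and let $\sigma:\Lambda\to\Lambda$ send $t$ to $pt$. A \emph{module} is a perfect object of the derived $\infty$-category of $\Lambda$.

Let $\beta$ be a real number. A module has \emph{dimension $\le\beta$} if it is a retract of a finite iterated extension of modules $\Sigma^i\Lambda/t$ with $i\le\beta$. A module $X$ is \emph{$\beta$-connective} if $\pi_i\mathrm{Hom}_\Lambda(\Lambda/t,X)=0$ for $i<\beta$. Every map from a module of dimension $\le\beta$ to a $(\beta+1)$-connective module is null. If $X$ has finite dimension we put $\chi(X)=\sum(-1)^i\dim_{\bQ_p}\pi_iX[1/p]$.

\begin{defn}
A \emph{tower} $X$ consists of modules $X_0,\ldots,X_N$ and maps $\psi:\sigma^*X_{v-1}\to X_v$, where $\sigma^*$ is base change. We put $X_{-1}=0$ and write $\new_vX$ for the cofiber of $\psi$. A \emph{filtered tower} is a functor $\xi\mapsto X(\xi)$ from the ordered set of slopes to towers. We write $\gr_\xi X$ for the cofiber of the map to $X(\xi)$ from the preceding term, with $\gr_0X=X(0)$.
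\end{defn}

For a non-decreasing $f:\{0,\ldots,N\}\to\bZ$, let $L(f)$ be the tower of free modules
\[
 L(f)_v=\Lambda\cdot p^{-f(0)-\dots-f(v-1)}\,t^{-f(v)}\subset\bQ_p[t^{\pm1}],
\]
with $\psi$ given by $t\mapsto pt$. If $f\le f'$ then $L(f)\subset L(f')$. For a non-decreasing integer valued $\delta$ put
\[
 S(\delta)=L(\fl{\delta/2})\big/L(\fl{(\delta-1)/2}).
\]
Then $S$ is a functor on the poset of such functions.

\begin{lemma}\label{l:sphere}
Let $e$ be the number of $v'<v$ with $\delta(v')$ even. Then $S(\delta)_v$ is $\Sigma^{\delta(v)}\Lambda/p^et$ if $\delta(v)$ is even, and $\Sigma^{\delta(v)-1}\Lambda/p^e$ if $\delta(v)$ is odd. It is $\delta(v)$-connective, with $\chi=1$ in the even case and $\chi=0$ in the odd case. The map $\psi$ sends the generator to a power of $t$ times the generator, and $\new_vS(\delta)$ has dimension $\le\delta(v)$.
\end{lemma}

\begin{proof}
The modules and maps are read off from the definition, and the connectivity follows from $\mathrm{Hom}_\Lambda(\Lambda/t,\Lambda)=\Sigma\bZ_p$. The last claim is clear for $v=0$. For $v>0$ it holds because $\new_vL(f)=\Sigma^{2f(v)}\Lambda/t^{f(v)-f(v-1)}$ has dimension $\le2f(v)$.
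\end{proof}

We order the pairs $(v,\xi)$ lexicographically.

\begin{lemma}\label{l:extend}
Let $X$ and $Y$ be filtered towers. Suppose that, for all $(v,\xi)$, the module $\new_v\gr_\xi X$ has dimension $\le\beta(v,\xi)$ and $Y(\xi)_v$ is $\beta(v,\xi)$-connective. Then any map from $X$ to $Y$ defined on an initial segment of pairs extends to $X$, and every map $X\to\Sigma Y$ is null.
\end{lemma}

\begin{proof}
The module $\new_v\gr_\xi X$ is the cofiber of the latching map at $(v,\xi)$. Hence the obstruction to extending a map to $Y$, or a null-homotopy of a map to $\Sigma Y$, over this pair is a map $\new_v\gr_\xi X\to\Sigma Y(\xi)_v$. Such a map is null.
\end{proof}

\begin{defn}
Put $d(v,\xi)=p^v(w-(a-2)\xi)$. A filtered tower $X$ is \emph{low} if every $\new_v\gr_\xi X$ has dimension $\le d(v,\xi)-1$. It is \emph{high} if every $(\gr_\xi X)_v$ is $(d(v,\xi)-1)$-connective. A \emph{skeleton} of a filtered tower $T$ is a map $X\to T$ with low source and high fiber.
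\end{defn}

Since $a\ge2$, the function $d(v,\xi)$ is non-increasing in $\xi$. So if $Y$ is high, then $Y(\xi)_v$ is itself $(d(v,\xi)-1)$-connective. Thus Lemma \ref{l:extend} applies whenever $X$ is low and $Y$ is high.

If $d(b,\xi)$ is an integer, define the \emph{cell} $H(b,\xi)$ as follows. It is zero in levels $v<b$ and at slopes less than $\xi$. At all slopes $\ge\xi$ it is the tower
\[
 \Sigma^{d(b,\xi)-1}S(\delta),\qquad \delta(v)=d(v,\xi)-d(b,\xi),
\]
with the levels $b,\ldots,N$ in place of $0,\ldots,N$. By Lemma \ref{l:sphere} it is both low and high.

\begin{prop}\label{p:unique}
If $B\to T$ and $M\to T$ are skeleta, then $B\oplus H\simeq M\oplus H'$ for some finite sums of cells $H$ and $H'$.
\end{prop}

\begin{proof}
In the homotopy category of filtered towers, idempotents split and morphism groups are finitely generated $\bZ_p$-modules. So the Krull--Schmidt theorem holds. Let $F_B$ and $F_M$ be the two fibers. By Lemma \ref{l:extend} both projections from $B\times_TM$ split, so
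\[
 B\oplus F_M\simeq M\oplus F_B.
\]
An indecomposable object which is not high therefore has the same multiplicity in $B$ and in $M$. It remains to show that a non-zero $X$ which is both low and high has a cell as a summand.

Let $(b,\xi)$ be the first pair with $X(\xi)_b\ne0$, and let $\beta=d(b,\xi)-1$. The module $X(\xi)_b$ has dimension $\le\beta$ and is $\beta$-connective. So $\beta$ is an integer, since otherwise the identity would be null. Choose a map to $X(\xi)_b$ from a finite sum of copies of $\Sigma^\beta\Lambda/t$ which is onto on $\pi_\beta\mathrm{Hom}_\Lambda(\Lambda/t,-)$. Its cofiber is $(\beta+1)$-connective, so the map has a section. As $\Lambda/t$ has local endomorphism ring $\bZ_p$, the module $X(\xi)_b$ is a sum of copies of $\Sigma^\beta\Lambda/t$.

By Lemma \ref{l:extend}, the inclusion and projection of one copy extend to maps $H(b,\xi)\to X\to H(b,\xi)$. In level $v$ the composite multiplies the generator by some $y_v\in\bZ_p$, and $y_b=1$. For $v>b$ the annihilator of the generator lies in $p\Lambda$, so compatibility with $\psi$ gives $y_v\equiv y_{v-1}\pmod p$. Hence the composite is an equivalence.
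\end{proof}

\section{Configurations on the circle and a theorem of Carath\'eodory}\label{s:config}
Let $\bT$ be the circle group. For $s\ne0$ let $P_s=\prod_i\mathrm{Sym}^{s_i}(\bT)$, the space of effective divisors on $\bT$ with $s_i$ points of colour $i$. A point of $\bT$ is \emph{heavy} for $D\in P_s$ if its total multiplicity in $D$ is at least $a$. Let $B[s]$ be the one-point compactification of the open set of divisors without heavy points. For spaces, a superscript $+$ will denote one-point compactification.

The ring $A$ is the algebra of the pointed monoid $\Pi$ consisting of $0$ and the monomials of degree less than $a$. The cyclic bar construction of $\bN^n$ is $\coprod_sP_s$, so that of $\Pi$ is $S^0\vee\bigvee_{s\ne0}B[s]$. Its cyclotomic structure maps $B[s]\to B[ps]$ pull divisors back along the map $\rho:\bT\to\bT$, $\rho(z)=z^p$.

Let $\cM_j$ be the space of finite non-negative measures on $\bT$ supported on at most $j$ points, with the weak topology. Carath\'eodory's theorem \cite[\S4.1]{GS} says that
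\[
 \cM_j\to\bC(1)\oplus\dots\oplus\bC(j),\qquad\eta\mapsto\Big(\int z\,d\eta,\ldots,\int z^j\,d\eta\Big)
\]
is a bijection, where $\bC(i)$ is the representation of weight $i$. This map is continuous and homogeneous, and the probability measures in $\cM_j$ form a compact set. So it is an equivariant homeomorphism.

\begin{defn}
Let $X_{s,j}\subset P_s\times\cM_j$ be the closed set of pairs $(D,\eta)$ such that every point in the support of $\eta$ is heavy for $D$. Put $X_{s,-1}=\emptyset$.
\end{defn}

Pullback along $\rho$ identifies $X_{s,\fl{j/p}}$ with the $C_p$-fixed points of $X_{ps,j}$. If $p\nmid s$ then $X_{s,j}$ has no $C_p$-fixed points. All these spaces are semialgebraic. Their compactifications are therefore finite $\bT$-CW complexes, and a closed invariant semialgebraic subset can be taken to be a subcomplex \cite{PS}.

\begin{lemma}\label{l:resolve}
For $j=\fl{|s|/a}$ the collapse map $X_{s,j}^+\to B[s]$ is a homology isomorphism.
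\end{lemma}

\begin{proof}
The fiber of $X_{s,j}\to P_s$ over a divisor with $e$ heavy points is $[0,\infty)^e$. For $e=0$ this is a point. For $e>0$ its compactly supported cohomology vanishes. By the Leray spectral sequence, so does that of the closed set being collapsed.
\end{proof}

We use the following result of Buchsbaum and Eisenbud \cite{BE}. Over $Q=\bZ[x_1,\ldots,x_n]$ the ideal $I=m^a$ has a multigraded free resolution whose $i$-th term is generated in total degree $a+i$. The character of these generators is the Schur polynomial of the hook $(a,1^i)$. Thus $\kappa$ is the alternating sum of these polynomials. For $|s|=e+l$, the coefficient of $x^s$ in the Schur polynomial of $(e,1^l)$ is $\binom{r(s)-1}{l}$. In particular $\nu(s,1)=\mu(s,1)=0$.

\begin{prop}\label{p:strata}
Let $j\ge1$, $c=|s|-aj\ge0$ and $d=c+2j$. Put $Z=X_{s,j}\setminus X_{s,j-1}$, and let $O$ be the complement of $Z$ in $P_s\times(\cM_j\setminus\cM_{j-1})$.
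\begin{enumerate}
\item The dimension of $Z$ is at most $d$.
\item $\widetilde H_i(O^+;\bZ_p)=0$ for $i<d$.
\item The compactly supported Euler characteristic of $Z/\bT$ is $(-1)^{d-1}\omega(s,j)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) There are $j$ positions and $j$ masses, and at most $c$ points of $D$ lie elsewhere.

(2) The space $O$ is a fiber bundle over $\cM_j\setminus\cM_{j-1}$. The base is a $2j$-manifold homotopy equivalent to a circle. By Poincar\'e duality its compactly supported cohomology, with any local coefficients, vanishes below degree $2j-1$. So it suffices to show that $H_c^*(-;\bF_p)$ of the fiber vanishes in degrees $\le c$.

The fiber consists of the divisors for which given points $z_1,\ldots,z_j$ are not all heavy. Stratify it by the least $e$ such that $z_e$ is not heavy, and by the multiplicity $s'\in\bN^n$ at $z_e$. Thus $|s'|<a$. A stratum is the space of divisors of multidegree $s-s'$ on the line $\bT\setminus\{z_e\}$ for which $e-1$ given points are heavy. Its compactification has one cell for each ordered list of multiplicities at the given points and at the other points of the divisor. Faces multiply adjacent monomials, and a point running off the line gives the basepoint. So the reduced cellular chain complex is the part of multidegree $s-s'$ of the normalized bar complex for
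\[
 \bZ\otimes^L_QI\otimes^L_Q\dots\otimes^L_QI\otimes^L_Q\bZ\qquad(e-1\text{ copies of }I).
\]
Replace each $I$ by its linear resolution and the last $\bZ$ by the Koszul complex. We get a complex of free abelian groups whose $i$-th term lies in total degree $a(e-1)+i$. Hence the cohomology of the stratum is concentrated in degree $|s|-|s'|-a(e-1)$, which is at least $c+1$.

(3) Reading around the circle assigns to $(D,\eta)$ a cyclic word. Its letters are unmarked monomials of degree $\ge1$, for the points of $D$ without mass, and marked monomials of degree $\ge a$, for the points with mass. An unmarked letter has one coordinate, the gap to the next letter. A marked letter has two, the gap and the mass. The part of $Z/\bT$ belonging to a word is an open convex set, cut out by fixing the sum of the gaps, modulo the symmetry group of the word. Its Euler characteristic is $(-1)^{\dim}$ if this group preserves orientation, and $0$ otherwise.

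Let $V$ be the graded vector space on the letters, with unmarked letters odd and marked letters even. The orientation character above is the Koszul sign. Let $y$ count marked letters. Then $-\chi_c(Z/\bT)$ is the coefficient of $x^sy^j$ in the signed character of $\bigoplus_{i\ge1}(V^{\otimes i})_{C_i}$. If $f$ is the signed character of $V$, an element of order $e$ in $C_i$ has signed trace $f(x^e,y^e)^{i/e}$ on $V^{\otimes i}$. So the character in question is
\[
 -\sum_{e\ge1}\frac{\phi(e)}e\log\big(1-f(x^e,y^e)\big).
\]
Now $1-f=(1-y\kappa(x))/\prod_i(1-x_i)$. Hence the coefficient of $y^j$ is the polynomial in Definition \ref{d:mult}. Since $c\equiv d\pmod2$, the claim follows.
\end{proof}

\section{The cyclic bar construction}\label{s:bar}
Fix $s$ with $p\nmid s$, and put $w=|s|$ and $r=r(s)$. Fix any $N\ge0$.

The $E_1$-$\bZ_p$-algebra $\bZ_p^{h\bT}$ is free on a class of degree $-2$. So we may identify it with $\Lambda$, and the endomorphism induced by $\rho$ with $\sigma$. For a finite pointed $\bT$-CW complex $K$ put
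\[
 C(K)=\Sigma^{-1}(\bZ_p\otimes K)^{h\bT}.
\]
By its Postnikov tower, $\bZ_p\otimes K$ lies in the thick subcategory generated by $\bZ_p$ with trivial action. Hence $C(K)$ is perfect, $\mathrm{Hom}_\Lambda(\Lambda/t,C(K))\simeq\bZ_p\otimes K$, and the natural map $\sigma^*C(K)\to C(\rho^*K)$ is an equivalence. Also $C((\bT/C_e)_+)\simeq\Lambda/et$.

Pullback along $\rho$ now defines filtered towers and a map $B\to T$, where
\[
 B(\xi)_v=C(X_{p^vs,j}^+),\qquad T(\xi)_v=C\big((P_{p^vs}\times\cM_j)^+\big),\qquad j=\fl{p^v\xi}.
\]
By Lemma \ref{l:resolve}, the value of $B$ at the largest slope is the tower $v\mapsto C(B[p^vs])$.

\begin{lemma}\label{l:Bskel}
The map $B\to T$ is a skeleton.
\end{lemma}

\begin{proof}
If $p^v\xi\notin\bZ$, both graded pieces vanish in levels $\le v$. Suppose $j=p^v\xi\in\bZ$. Then $d(v,\xi)$ is the number $d$ attached to $(p^vs,j)$. The module $\new_v\gr_\xi B$ is $C$ of the compactification of the part of $X_{p^vs,j}\setminus X_{p^vs,j-1}$ on which $C_p$ acts freely. The cells of this space are $\bT/C_e\times D^i$ with $p\nmid e$ and $i\le d-1$, by Proposition \ref{p:strata}(1), which clearly holds for $j=0$ too. So $B$ is low. The fiber of $(\gr_\xi B)_v\to(\gr_\xi T)_v$ is zero for $j=0$ and $\Sigma^{-1}C(O^+)$ otherwise. So the fiber is high by Proposition \ref{p:strata}(2).
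\end{proof}

Put $\tau_\xi(v)=2\fl{p^v\xi}$, and let $S(\tau)$ be the filtered tower $\xi\mapsto S(\tau_\xi)$. By Lemma \ref{l:sphere}, the module $\new_v\gr_\xi S(\tau)$ vanishes if $p^v\xi\notin\bZ$, and has dimension $\le2p^v\xi$ otherwise.

\begin{lemma}\label{l:target}
We have $T\simeq\bigoplus_{l=0}^{r-1}(\Sigma^lS(\tau))^{\binom{r-1}l}$.
\end{lemma}

\begin{proof}
Represent a divisor of one colour by its monic polynomial, and take the constant term. This gives an equivariant map $P_{p^vs}\to\bT^r$, which is a bundle whose fiber is a product of simplices. Pullback along $\rho$ replaces a polynomial $f(z)$ by $f(z^p)$, so it covers the identity of $\bT^r$. Let $g=\gcd(s_1,\ldots,s_n)$. After a change of basis independent of $v$, the target is $\bT/C_{p^vg}\times\bT^{r-1}$, with trivial action on the second factor. So it suffices to show that $S(\tau)$ is equivalent to
\[
 T'(\xi)_v=C\big((\bT/C_{p^vg})_+\wedge\cM_j^+\big),\qquad j=\fl{p^v\xi}.
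\]

If $U$ is a complex representation without trivial summand, then $S^0\subset S^U$ identifies $\pi_*(\bZ_p\otimes S^U)^{h\bT}$ with the submodule of $\bQ_p[t^{\pm1}]$ generated by the inverse Euler class. For $\cM_j$ the Euler class is $j!\,t^j$. The cofiber sequence $(\bT/C_{p^vg})_+\to S^0\to S^{\bC(p^vg)}$ then gives $T'(\xi)_v\simeq\Sigma^{2j}\Lambda/p^vt$, with generator $\theta_{v,j}$ represented by $(p^vg\,j!\,t^{j+1})^{-1}$. Since $(pj)!$ and $p^jj!$ have the same $p$-adic valuation, the structure maps satisfy, up to units,
\[
 \psi(\theta_{v-1,j})=t^{(p-1)j}\theta_{v,pj},\qquad\text{and}\qquad\theta_{v,j-1}\mapsto t\,\theta_{v,j}\ \text{ if }p\nmid j.
\]
The same formulas hold in $S(\tau)$. In both filtered towers, the maps between slopes with the same $j$ are equivalences in level $v$.

In level $0$ all other maps between slopes are null, for connectivity reasons. So $S(\tau)$ and $T'$ are equivalent in level $0$. By Lemma \ref{l:extend}, with $\beta(v,\xi)=\tau_\xi(v)$, the equivalence extends to a map $S(\tau)\to T'$. At each pair $(v,\xi)$ this map multiplies the generator by an element of $\bZ_p$. For $v\ge1$ the annihilator of $\theta_{v,j}$ lies in $p\Lambda$. So the displayed formulas show, by induction on $(v,\xi)$, that all these elements are units.
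\end{proof}

Next we construct a small skeleton of $\Sigma^lS(\tau)$. We use the notation of Definition \ref{d:string}. Since $l<r\le w$, the slope $0$ is not critical. We will use two immediate facts: a slope $j/p^v$ with $p^vw-aj\le l$ is critical, and $\epsilon_u(v)>0$ implies $v>b(\xi_u)$.

\begin{lemma}\label{l:ineq}
Let $1\le u\le R$ in (1) and (2).
\begin{enumerate}
\item We have $E_u\le Y_u$, and $\tau_\xi\le E_u$ for $\xi<\xi_u$. Also $\tau_\xi\le E_{R+1}$ for all $\xi$, with equality for the largest slope.
\item We have $E_{u+1}(v)\le Y_u(v)$, with equality if $\epsilon_u(v)\le0$.
\item Suppose $R=0$ or $\epsilon_1(v)\le0$. Then $E_1(v)$ is odd if $a\mid p^vw-l$, and equals $2\fl{(p^vw-l)/a}$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate.

For (2), suppose first that $\epsilon_u(v)\le0$, and put $j=\fl{p^v\xi_u}+1$. Then $Y_u(v)=2j-2$, and $j/p^v$ is either critical or larger than $w/a$. If $u=R$ the latter holds, so $E_{R+1}(v)=2j-2$. If $u<R$ then $j-1<p^v\xi_{u+1}\le j$ and $\epsilon_{u+1}(v)<0$, so again $E_{u+1}(v)=2j-2$.

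Now suppose $\epsilon_u(v)>0$. Then $p^v\xi_u\in\bZ$ and $Y_u(v)=d(v,\xi_u)-l$. Let $j$ be the largest integer with $j/p^v<\xi_{u+1}$, or with $j/p^v\le w/a$ if $u=R$. Then $E_{u+1}(v)$ is either $2j$ or $d(v,\xi_{u+1})-l-1$. The second number is less than $Y_u(v)$. So is the first if $j=p^v\xi_u$. Otherwise $j/p^v$ is a non-critical slope larger than $\xi_u$. Then $p^vw-aj>l$, and so $2j<d(v,j/p^v)-l\le Y_u(v)$.

For (3) put $j=\lceil(p^vw-l)/a\rceil$. Again $j/p^v$ is critical or larger than $w/a$. If $R=0$ this gives $a\nmid p^vw-l$ and $E_1(v)=2j-2$. Otherwise $(p^vw-l)/a\le p^v\xi_1\le j$. So $E_1(v)=2j-1$ if both inequalities are equalities, and $E_1(v)=2j-2$ if not.
\end{proof}

For a slope $\xi$, let $u$ be the number of critical slopes $\le\xi$. By Lemma \ref{l:ineq} we can form the homotopy fiber product
\[
 M^l(\xi)=S(E_1)\times_{S(Y_1)}S(E_2)\times_{S(Y_2)}\dots\times_{S(Y_{u-1})}S(E_u)\times_{S(Y_u)}S(\tau_\xi),
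\]
which means $S(\tau_\xi)$ if $u=0$. Let $\xi'$ be the slope preceding $\xi$. If $\xi$ is not critical, we define $M^l(\xi')\to M^l(\xi)$ using $\tau_{\xi'}\le\tau_\xi$. If $\xi=\xi_u$, we use the natural map $S(\tau_{\xi'})\to S(E_u)\times_{S(Y_u)}S(\tau_\xi)$. Projection to the last factor is then a map of filtered towers $M^l\to S(\tau)$.

\begin{lemma}\label{l:Mskel}
The map $\Sigma^lM^l\to\Sigma^lS(\tau)$ is a skeleton. For $\xi>0$, the Euler characteristic of $(\gr_\xi\Sigma^lM^l)_v$ is $(-1)^{d(v,\xi)-1}$ if $\xi$ is critical, $v\ge b(\xi)$ and $p^v(w-a\xi)\ge l$. Otherwise it is zero.
\end{lemma}

\begin{proof}
In levels $v<b(\xi)$ all graded pieces at $\xi$ vanish. So let $j=p^v\xi\in\bZ$ and $d=d(v,\xi)$.

If $\xi$ is not critical, then $\gr_\xi M^l=\gr_\xi S(\tau)$ and $2j+l\le d-1$. This gives both conditions for a skeleton at $(v,\xi)$. For any $\xi>0$ we have $\chi((\gr_\xi S(\tau))_v)=1-1=0$.

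Let $\xi=\xi_u$ and $\epsilon=\epsilon_u(v)$, so that $d=2j+l+\epsilon$. The fiber of $\gr_\xi M^l\to\gr_\xi S(\tau)$ is the fiber of $S(E_u)\to S(Y_u)$. In level $v$ this is $(d-l-1)$-connective, because $E_u(v)\ge d-l-1$ and $Y_u(v)\ge d-l$. If $\epsilon<0$, both $E_u(v)$ and $Y_u(v)$ are even, and its Euler characteristic is $0$. If $\epsilon\ge0$, they equal $d-l-1$ and $d-l$, and its Euler characteristic is $(-1)^{d-l-1}$.

It remains to bound the dimension. Writing quotients for cofibers, there is a fiber sequence
\[
 \gr_\xi M^l\to S(E_u)/S(\tau_{\xi'})\to S(Y_u)/S(\tau_\xi).
\]
If $\epsilon<0$, the middle term vanishes in all levels $\le v$. If $\epsilon\ge0$, its $\new_v$ has dimension $\le\max(E_u(v),2j-1)=d-l-1$. If $\epsilon\le0$, the last term vanishes in all levels $\le v$. If $\epsilon>0$, its $\new_v$ has dimension $\le\max(Y_u(v),2j+1)=d-l$. So $\new_v\gr_\xi M^l$ has dimension $\le d-l-1$.
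\end{proof}

\begin{thm}\label{t:split}
With negative multiplicities moved to the left, and after adding the same finite sum of cells to both sides,
\[
 B\simeq\bigoplus_{l=0}^{r-1}(\Sigma^lM^l)^{\binom{r-1}l}\oplus\bigoplus_{v=0}^N\ \bigoplus_{1\le j\le p^vw/a}H(v,j/p^v)^{\mu(p^vs,j)}.
\]
\end{thm}

By the Krull--Schmidt theorem the added cells can then be cancelled.

\begin{proof}
Let $M$ be the first sum. By Lemmas \ref{l:Bskel}, \ref{l:target} and \ref{l:Mskel}, both $B$ and $M$ are skeleta of $T$. So $B\oplus H\simeq M\oplus H'$ by Proposition \ref{p:unique}. Let $y(b,\xi)$ be the multiplicity of $H(b,\xi)$ in $H'$ minus its multiplicity in $H$. When $d(v,\xi)$ is an integer, Lemma \ref{l:sphere} gives
\[
 \chi((\gr_\xi B)_v)-\chi((\gr_\xi M)_v)=(-1)^{d(v,\xi)-1}\sum_by(b,\xi).
\]
The sum is over those $b\le v$ for which $d(b,\xi)$ is an integer of the same parity as $d(v,\xi)$.

The left side vanishes if $p^v\xi\notin\bZ$. It also vanishes if $\xi=0$, since $\gr_0B\simeq\gr_0T\simeq\gr_0M$. By induction on $v$, we get $y(v,\xi)=0$ in these cases.

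Suppose $j=p^v\xi$ is a positive integer, and attach $c$, $d$ and $\gamma$ to $(p^vs,j)$ as in Definition \ref{d:mult}. Then $c=p^v(w-a\xi)$ and $\gamma=p^{v-b(\xi)}$. So $\xi$ is critical for $l$ exactly when $c/\gamma\le l$. By Proposition \ref{p:strata}(3) and Lemma \ref{l:Mskel}, the left side is $(-1)^{d-1}\nu(p^vs,j)$. If $\gamma>1$ and $d/p\equiv d\pmod2$, the terms with $b<v$ add up to $\nu(p^{v-1}s,j/p)$. Otherwise they vanish. Hence $y(v,\xi)=\mu(p^vs,j)$.
\end{proof}

\section{$\TC^-$, $\TP$ and $\TC$ of the pointed monoid algebra}\label{s:TC}
Let $k$ be a perfect field of characteristic $p$. We need the following facts from \cite[\S IV.4]{NS} and \cite[\S6]{BMS}. There is a map of cyclotomic $E_\infty$-rings $\bZ_p\to\THH(k)$, where $\bZ_p$ has the trivial structure. It makes $\TC^-(k)$ and $\TP(k)$ into $\Lambda$-algebras. We have $\pi_*\TP(k)=W[t^{\pm1}]$. The map $\can:\TC^-(k)\to\TP(k)$ is injective on homotopy, with image $p^{i^+}Wt^{-i}$ in degree $2i$. The Frobenius $\varphi:\TC^-(k)\to\TP(k)$ is $\sigma$-semilinear, and on $\pi_0$ it is the Witt vector Frobenius $\mathrm{Fr}$.

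Define an exact functor on towers by
\[
 F(X)=\fib\Big(\can-\varphi\otimes\psi:\prod_{v=0}^N\TC^-(k)\otimes_\Lambda X_v\to\prod_{v=0}^N\TP(k)\otimes_\Lambda X_v\Big),
\]
where $\varphi\otimes\psi$ raises $v$ by one and is zero on the last factor. Then $F(X)$ is a module over the limit of the zigzag of rings $\TC^-(k)\xrightarrow{\varphi}\TP(k)\xleftarrow{\can}\dots\xleftarrow{\can}\TC^-(k)$. So $\pi_*F(X)$ is naturally a $W$-module, with $W$ acting on level $v$ through $\mathrm{Fr}^v$.

\begin{prop}\label{p:TC}
Let $B_s$ be the tower $(C(B[p^vs]))_{0\le v\le N_s}$. Then
\[
 K_q(A,m)\cong\bigoplus_{p\nmid s,\ |s|\le aq}\pi_{q-1}F(B_s).
\]
\end{prop}

\begin{proof}
We begin as in \cite{Sp}. Since $m$ is nilpotent, the trace $K(A,m)\to\TC(A,m)$ is an equivalence \cite{DGM}. By \cite{NS}, $\TC(A,m)$ is the fiber of $\can-\varphi:\TC^-(A,m)\to\TP(A,m)$. We have
\[
 \THH(A,m)\simeq\bigoplus_{s\ne0}\THH(k)\otimes B[s].
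\]
By \cite[\S4]{Sp}, the Frobenius on a summand is the composite
\[
 \THH(k)\otimes B[s]\to(\THH(k)\otimes\rho^*B[s])^{tC_p}\to(\THH(k)\otimes B[ps])^{tC_p}.
\]
The first map comes from the Frobenius of $\THH(k)$, and the second from pulling back divisors.

Apart from the basepoint, the simplices of $B[s]$ have dimension at least $|s|/(a-1)-1$. So the sum is also a product, and $\TC^-$ and $\TP$ decompose as products. The fiber of $\can$ in weight $s$ is $\Sigma(\THH(k)\otimes B[s])_{h\bT}$, which is $|s|/(a-1)$-connective. Hence we may discard all factors with $|s|>aq$ without changing $\pi_q$.

The natural map $\TC^-(k)\otimes_\Lambda\Sigma C(B[s])\to(\THH(k)\otimes B[s])^{h\bT}$ is an equivalence by the thick subcategory argument of Section \ref{s:bar}, and similarly for $\TP$. The composite above is linear over the Frobenius of $\THH(k)$ and natural for $\bZ_p\to\THH(k)$. For $\bZ_p$ it factors through homotopy fixed points, where it gives $\psi$. So it induces $\varphi\otimes\psi$.
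\end{proof}

The next calculation is a form of those for representation spheres in \cite{HM,Sp,Su}.

\begin{lemma}\label{l:FS}
We have $\pi_{2i}F(S(\delta))\cong G_i(\delta)$, naturally in $\delta$. The odd homotopy groups of $F(S(\delta))$ vanish.
\end{lemma}

\begin{proof}
Consider $L(f)$ first. Both products defining $F(L(f))$ have even homotopy. An element of degree $2i$ in level $v$ has the form $zt^{-i}$ with $z\in W[1/p]$. Give it the coordinate $p^{iv}\mathrm{Fr}^{-v}(z)$, which $\varphi\otimes\psi$ preserves. Put $e_v=\sum_{v'<v}(i-f(v'))$. In degree $2i$ the map becomes
\[
 \bigoplus_{v=0}^Np^{\max(e_v,e_{v+1})}W\to\bigoplus_{v=0}^Np^{e_v}W,\qquad(z_v)\mapsto(z_v-z_{v-1}),
\]
where $z_{-1}=0$. It is injective.

Let $h$ be the number of $v$ with $f(v)<i$. The levels $v\ge h$ form an acyclic subcomplex. In the quotient, the relations identify level $v$ with a submodule of level $v-1$ for $0<v<h$, and kill $p^{e_h}W$. So the cokernel is generated by level $0$, and
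\[
 \pi_{2i-1}F(L(f))=W/p^{\sum_v(i-f(v))^+},\qquad\pi_{2i}F(L(f))=0.
\]
Level $0$ of the target does not depend on $f$. So $L(f)\subset L(f')$ induces the natural surjection, and the long exact sequence for $S(\delta)$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For each $s$ in Proposition \ref{p:TC}, take Theorem \ref{t:split} with $N=N_s$, evaluate at the largest slope, and apply $\pi_{q-1}F$.

At that slope $M^l$ is the fiber of the difference map $\bigoplus_{u\le R+1}S(E_u)\to\bigoplus_{u\le R}S(Y_u)$. By Lemma \ref{l:FS}, its groups $\pi_{2i}F$ and $\pi_{2i-1}F$ are the kernel and cokernel of $\partial$. So $\Sigma^lM^l$ contributes $\Gamma_{q-l}$.

The cell attached to $(p^vs,j)$ contributes $\pi_{q-d}F(S(\delta))$, where $\delta(v')=p^{v'}d-d$ for $0\le v'\le N_s-v$. If $p^{v'}d\le q$ then $p^{v+v'}|s|\le aq$, so the bound on $v'$ excludes nothing that is counted by $h(d,q)$. By Lemma \ref{l:FS} the contribution is $W_{h(d,q)}(k)$ if $q-d$ is even, and zero otherwise. Every pair in Definition \ref{d:mult} with $d\le q$ arises exactly once in this way.
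\end{proof}

\begin{proof}[Proof of Corollary \ref{c:low}]
The pairs with $j=1$ have $\mu=0$. For the others $pd>q$, so $h(d,q)=1$. If $\gamma>1$, then $d\le2p$ forces $j=p$ and $c=0$. Since $\nu(s/p,1)=0$, we get $\mu(s,j)=\omega(s,j)-\binom{r(s)-1}c$ in all cases.

If $\epsilon_u(v)>0$ then $p^v\xi_u\ge p$. So by Lemma \ref{l:ineq}, in each level $E_{u+1}$ and $Y_u$ are either equal or both at least $2p$. Hence $G_i(E_{u+1})\to G_i(Y_u)$ is onto for $i\le p$ and bijective for $i<p$. It follows that $\Gamma_{2i}=0$ for $i\le p$, and $\Gamma_{2i+1}\cong G_i(E_1)$ for $i<p$.

If $\epsilon_1(v)>0$, then $E_1(v)\ge2p$ and $p^vw-l>ap$. Such a level counts neither towards the length of $G_i(E_1)$ nor towards $h$. Levels $v>N_s$ do not count towards $h$ either. For the remaining levels apply Lemma \ref{l:ineq}(3).
\end{proof}

\section{Calculations for $\bZ$}\label{s:integers}
Now let $A=\bZ[x_1,\ldots,x_n]/m^a$. By Goodwillie's theorem \cite{Go},
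\[
 K_q(A,m)_\bQ\cong HC_{q-1}(A_\bQ,m_\bQ),
\]
which is a polynomial representation of $GL_n(\bQ)$. Write $\mathbf S(e,l)$ for the irreducible representation given by the hook $(e,1^l)$, and put $\mathbf S(e,l)=0$ unless $0\le l<n$. Let $V$ be the graded representation with $\mathbf S(a,i)$ in degree $i+2$. The group $C_j$ acts on $V^{\otimes j}$ with Koszul signs.

\begin{lettertheorem}
For $q\ge1$ there is an isomorphism of representations
\[
 K_q(A,m)_\bQ\oplus\bigoplus_{j\ge1}\mathbf S(aj,q-2j)\cong
 \bigoplus_{j\ge1}\big((V^{\otimes j})_{C_j}\big)_q\oplus\bigoplus_{e\ge1,\ a\nmid e}\mathbf S\big(e,\,q-1-2\fl{e/a}\big).
\]
\end{lettertheorem}

\begin{proof}
It suffices to compare the multiplicities of each weight $s\ne0$. Choose a prime $p\nmid s$ and take $N=0$. The weight $s$ part of $K_q(A,m)_\bQ$ is $\widetilde H_{q-1}(B[s]_{h\bT};\bQ)$. Away from the basepoint the isotropy groups have order prime to $p$. So $C(B[s])\simeq(\bZ_p\otimes B[s])_{h\bT}$, and we need the rank of $\pi_{q-1}C(B[s])$.

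Apply Theorem \ref{t:split} at the largest slope. The cell $H(0,j)$ is $\Sigma^{d-1}\Lambda/t$, and it has multiplicity $\omega(s,j)-\binom{r(s)-1}c$. The weight $s$ part of $V^{\otimes j}$ lies in degree $d$, and $V$ has signed character $\kappa$. So $\omega(s,j)$ is the multiplicity of $s$ in $(V^{\otimes j})_{C_j}$. The binomial coefficient is the multiplicity of $s$ in $\mathbf S(aj,d-2j)$.

Since $N=0$, all $\epsilon_u(0)$ are $\le0$. So $M^l\simeq S(E_1)$ at the largest slope, by Lemma \ref{l:ineq}(2). Put $e=|s|-l$. By Lemmas \ref{l:ineq}(3) and \ref{l:sphere}, $\Sigma^lM^l$ is zero if $a\mid e$, and is $\Sigma^{l+2\fl{e/a}}\Lambda/t$ otherwise. It occurs $\binom{r(s)-1}l$ times, which is the multiplicity of $s$ in $\mathbf S(e,l)$.
\end{proof}

\end{document}
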